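\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Second differences and hemisphere rigidity]
{Second differences, saddle Codazzi tensors and hemisphere rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$, $n\geq4$, be a compact connected manifold with
$\sec_g\geq1$ whose boundary is a unit round sphere with Codazzi second
fundamental form. Ge, Lai and Zhu recently showed that $M$ is a
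hemisphere, by proving that saddle Codazzi tensors on $\Sph^{n-1}$ vanish.

We give a short proof of this vanishing theorem that uses only the second
derivative test. The tensor is the Hessian of a one-homogeneous function
on $\R^n$. A second difference of this function has three terms, so its
Hessian is never definite when $n\geq4$, and the maximum principle applies.
The same argument gives hemisphere rigidity under the intermediate Ricci
curvature bound $\Ric_k\geq k$ when $n\geq3k+1$.
\end{abstract}
\maketitle

\section{Introduction}

Under a positive lower curvature bound, the round hemisphere can be
recognized from its boundary. The basic result is due to Hang and Wang
\cite[Theorem~2]{HW}: a compact connected Riemannian manifold $(M^n,g)$,
$n\geq2$, with smooth boundary is isometric to the unit hemisphere
$\Sph^n_+$ provided that
\begin{equation}\label{eq:HW}
	\Ric_g\geq(n-1)g,\qquad
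	\partial M\text{ is isometric to }\Sph^{n-1},\qquad
	h\geq0.
\end{equation}
Here $\Sph^{n-1}$ is the unit sphere, $\nu$ is the outward unit normal,
and $h(X,Y)=g(\nabla^M_X\nu,Y)$ is the second fundamental form.

Ge, Lai and Zhu \cite{GLZ} found that, under a sectional curvature bound,
the sign condition on $h$ can be traded for a differential equation.
A symmetric two-tensor $h$ on $\partial M$ is \emph{Codazzi} if
$(\nabla_Xh)(Y,Z)$ is symmetric in $X$ and $Y$, where $\nabla$ is the
Levi-Civita connection of the boundary. The purpose of this note is to
give a simpler proof of their main theorem.

\begin{theoremx}[Ge--Lai--Zhu]\label{thm:main}
	Let $n\geq4$. A compact connected Riemannian manifold $(M^n,g)$ with
	smooth boundary is isometric to $\Sph^n_+$ whenever
	\begin{enumerate}
		\item $\sec_g\geq1$;
		\item the induced metric makes $\partial M$ isometric to
		$\Sph^{n-1}$;
		\item $h$ is Codazzi.
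	\end{enumerate}
\end{theoremx}

\begin{remark}
	As in \cite{GLZ}, the proof needs less than (1). It is enough to have
	$\Ric_g\geq(n-1)g$ on $M$ and $\sec_g\geq1$ on planes tangent to
	$\partial M$.
\end{remark}

\begin{remark}
	The dimension bound is sharp. Ge, Lai and Zhu construct
	counterexamples for $n=3$, and prove a sharp inradius estimate in
	that dimension. We do not revisit those results.
\end{remark}

Our argument also allows a weaker curvature condition. Write
$\Ric_k\geq k$ if $\sum_{i=1}^k\sec_g(e_0,e_i)\geq k$ for all orthonormal
tangent vectors $e_0,\dots,e_k$. For $k=1$ this is condition (1).

\begin{theoremx}\label{thm:ric-k}
	Let $k\geq1$ and $n\geq3k+1$. Then Theorem~\ref{thm:main} remains
	true with $\Ric_k\geq k$ in place of $\sec_g\geq1$.
\end{theoremx}

We keep the reduction made in \cite{GLZ}. By the Gauss equation, $h$ is a
\emph{saddle} tensor: it is not definite on any tangent two-plane. In view
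of the Hang--Wang theorem, the whole problem is to show that a saddle
Codazzi tensor on $\Sph^{n-1}$ is zero when $n\geq4$. In \cite{GLZ} this
is done in two stages. First, Sard's theorem and the constant-rank theorem
produce a great circle on which the support map of $h$ is constant. Then
$h$ is shown to vanish on each great two-sphere through that circle, by
Stokes' theorem, the integrated Bochner formula, and the equality case for
the first Dirichlet eigenvalue of a hemisphere.

The proof below needs neither stage. Write $h$ as the Hessian of a
one-homogeneous function $u$ on $\R^n$, and consider
\begin{equation*}
	w(x)=u(x+a)-2u(x)+u(x-a).
\end{equation*}
Each term contributes at most one eigenvalue of each sign to $D^2w$, so
$D^2w$ is never definite if $n\geq4$. Homogeneity makes $w$ vanish at
infinity and at the singular points $\pm a$. A suitable choice of $a\neq0$
makes it vanish at the remaining singular point $0$. The maximum principle
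gives $w\equiv0$, and this forces $D^2u\equiv0$.

The tools themselves are standard. The potential of a Codazzi tensor in
constant curvature is classical; see Ferus \cite{F}. One-homogeneous
functions are the usual setting for Alexandrov's uniqueness problem in
$\R^3$; see Han--Nadirashvili--Yuan \cite{HNY} and G\'alvez--Mira
\cite{GM}. The maximum principle we use is the smooth case of the one for
subaffine functions of Harvey--Lawson \cite{HL}. Applying a maximum
principle to a second difference is familiar from Korevaar's work on
convexity \cite{K}. What appears to be new is the eigenvalue count for $w$
together with the choice of $a$. Apart from the Hang--Wang theorem,
which \cite{GLZ} uses in the same way, none of these works is needed in
the proofs.

Section~\ref{sec:vanishing} proves the vanishing theorem and
Theorem~\ref{thm:main}. Section~\ref{sec:ric-k} deduces
Theorem~\ref{thm:ric-k} from the same argument.

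\section{Vanishing of saddle Codazzi tensors on $\Sph^{n-1}$ $(n\geq4)$}
\label{sec:vanishing}

For a symmetric bilinear form $Q$, let $\iota(Q)$ be the largest dimension
of a subspace on which $Q$ is positive definite or negative definite.
Equivalently, $\iota(Q)$ is the larger of the number of positive
eigenvalues and the number of negative eigenvalues. Thus $h$ is saddle
exactly when $\iota(h)\leq1$ at every point. For real numbers $c_j$,
\begin{equation}\label{eq:subadditive}
	\iota\Bigl(\sum_jc_jQ_j\Bigr)\leq\sum_j\iota(Q_j).
\end{equation}
Indeed, $c_jQ_j\leq0$ on a subspace of codimension at most $\iota(Q_j)$.
The sum is nonpositive on the intersection of these subspaces, so it has
at most $\sum_j\iota(Q_j)$ positive eigenvalues. Negative eigenvalues are
counted in the same way.

We call $u:\R^n\to\R$ \emph{one-homogeneous} if $u(tx)=tu(x)$ for all
$t\geq0$, and we write $D$ for Euclidean differentiation. The first lemma
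is the classical construction of the potential (\cite{F}; see also
\cite[Lemma~2.2]{GLZ}). We include the usual proof.

\begin{lemma}\label{lem:potential}
	Let $h$ be a smooth symmetric Codazzi tensor on $\Sph^{n-1}$,
	$n\geq3$. There is a one-homogeneous function $u$, smooth on
	$\R^n\setminus\{0\}$, such that for all $x\in\Sph^{n-1}$
	\begin{equation*}
		D^2u(x)|_{x^\perp}=h_x,\qquad D^2u(x)\,x=0.
	\end{equation*}
	In particular, $\iota(D^2u(x))=\iota(h_{x/|x|})$ for all $x\neq0$.
\end{lemma}

\begin{proof}
	Define $A$ by $h(X,Y)=\langle AX,Y\rangle$. For tangent vector fields
	$X,Y$ on the sphere, $D_X(AY)=\nabla_X(AY)-h(X,Y)x$. Hence
	\begin{equation*}
		D_X(AY)-D_Y(AX)-A[X,Y]=(\nabla_XA)Y-(\nabla_YA)X=0.
	\end{equation*}
	So $A$, viewed as a one-form with values in $\R^n$, is closed. The
	sphere is simply connected, so $A=dF$ for some smooth
	$F:\Sph^{n-1}\to\R^n$. Extend $F$ to $\R^n\setminus\{0\}$ by
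	$F(x)=F(x/|x|)$. Then $DF(x)$ equals $|x|^{-1}A(x/|x|)$ on $x^\perp$
	and annihilates $x$. In particular, it is symmetric. The function
	$u(x)=\langle F(x),x\rangle$, with $u(0)=0$, therefore satisfies
	$Du=F+(DF)^Tx=F$, and so $D^2u=DF$.
\end{proof}

The next proposition contains the new argument.

\begin{proposition}\label{prop:linear}
	Let $n\geq4$, and let $u$ be one-homogeneous on $\R^n$ and of class
	$C^2$ away from the origin. If $\iota(D^2u(x))\leq1$ for all
	$x\neq0$, then $D^2u\equiv0$.
\end{proposition}

\begin{proof}
	The hypotheses also hold for $-u$. By homogeneity, $u$ is continuous
	on $\R^n$, and there is a constant $C$ such that
	\begin{equation}\label{eq:decay}
		\|D^2u(x)\|\leq C/|x|\qquad(x\neq0).
	\end{equation}

	\medskip\noindent
	\emph{Step 1: there is a unit vector $a$ with $u(a)+u(-a)=0$.}

	Otherwise $E(x)=u(x)+u(-x)$ has a strict sign on the connected set
	$\Sph^{n-1}$, and we may assume that it is positive. Let $c>0$ be its
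	minimum on $\Sph^{n-1}$, attained at $x_0$. Then $E(x)-c|x|$ is
	nonnegative on $\R^n$ and zero at $x_0$. The second derivative test
	gives $D^2E(x_0)\geq cI$ on $x_0^\perp$. By \eqref{eq:subadditive},
	\begin{equation}\label{eq:two-terms}
		n-1\leq\iota(D^2E(x_0))
		=\iota\bigl(D^2u(x_0)+D^2u(-x_0)\bigr)\leq2,
	\end{equation}
	which contradicts $n\geq4$.

	\medskip\noindent
	\emph{Step 2: the function $w(x)=u(x+a)-2u(x)+u(x-a)$ vanishes
	identically.}

	This function is continuous on $\R^n$ and is $C^2$ outside
	$\{0,a,-a\}$. At those three points, Step~1 and homogeneity give
	\begin{equation*}
		w(0)=u(a)+u(-a)=0,\qquad w(\pm a)=u(\pm2a)-2u(\pm a)=0.
	\end{equation*}
	For $|x|>1$, Taylor's formula and \eqref{eq:decay} give
	\begin{equation*}
		|w(x)|
		=\left|\int_{-1}^1(1-|t|)\,D^2u(x+ta)(a,a)\,dt\right|
		\leq\frac{C}{|x|-1}.
	\end{equation*}

	Suppose that $w(p)\neq0$ for some $p$. Replacing $u$ by $-u$ if
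	necessary, assume $w(p)>0$. Choose $R>\max\{1,|p|\}$ so that
	$w\leq w(p)/2$ on $\{|x|=R\}$, and then $\varepsilon>0$ so that
	$\varepsilon R^2<w(p)/2$. The function $w+\varepsilon|x|^2$ is at
	least $w(p)$ at $p$, and is less than $w(p)$ on $\{|x|=R\}$ and at
	$0,\pm a$. Its maximum over $\{|x|\leq R\}$ is therefore attained at
	an interior point $q\notin\{0,a,-a\}$, where
	$D^2w(q)\leq-2\varepsilon I$. By \eqref{eq:subadditive},
	\begin{equation}\label{eq:three-terms}
		n=\iota(D^2w(q))
		=\iota\bigl(D^2u(q+a)-2D^2u(q)+D^2u(q-a)\bigr)\leq3,
	\end{equation}
	which again contradicts $n\geq4$.

	\medskip\noindent
	\emph{Step 3: the Hessian vanishes.}

	Fix $x\notin\R a$. Since $w\equiv0$, the matrices $D^2u(x+ja)$,
	$j=0,1,2,\dots$, form an arithmetic progression. By \eqref{eq:decay}
	they tend to zero, so they are all zero. Thus $D^2u=0$ outside
	$\R a$, and by continuity on all of $\R^n\setminus\{0\}$.
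\end{proof}

\begin{theorem}\label{thm:vanishing}
	For $n\geq4$, the only smooth symmetric saddle Codazzi tensor on
	$\Sph^{n-1}$ is zero.
\end{theorem}

\begin{proof}
	Apply Proposition~\ref{prop:linear} to the function given by
	Lemma~\ref{lem:potential}.
\end{proof}

The restriction $n\geq4$ reflects the number of terms in a second
difference. In $\R^3$, three saddle forms can add up to a definite one,
and Proposition~\ref{prop:linear} is false there. Martinez-Maure \cite{MM}
found a counterexample of class $C^2$, and Panina \cite{Pan} found smooth
ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The boundary has constant curvature $1$. For each two-plane $\Pi$
	tangent to it, the Gauss equation reads
	\begin{equation}\label{eq:gauss}
		\sec_g(\Pi)+\det(h|_\Pi)=1.
	\end{equation}
	By (1), $\det(h|_\Pi)\leq0$, so $h$ is saddle. By (2), (3) and
	Theorem~\ref{thm:vanishing}, $h=0$. Condition (1) also gives
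	$\Ric_g\geq(n-1)g$. All the hypotheses \eqref{eq:HW} of the
	Hang--Wang theorem now hold, and $M$ is isometric to $\Sph^n_+$.
\end{proof}

\section{An extension to intermediate Ricci curvature}\label{sec:ric-k}

The saddle condition was used only to count eigenvalues, and the count
works for any bound on $\iota$.

\begin{proposition}\label{prop:linear-k}
	Let $k\geq1$ and $n\geq3k+1$. Then Proposition~\ref{prop:linear}
	holds under the weaker hypothesis $\iota(D^2u)\leq k$.
\end{proposition}

\begin{proof}
	In the proof of Proposition~\ref{prop:linear}, the bound on
	$\iota(D^2u)$ enters only in \eqref{eq:two-terms} and
	\eqref{eq:three-terms}. These now give $n-1\leq2k$ and $n\leq3k$,
	respectively. Each contradicts $n\geq3k+1$, and the rest of the proof
	is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ric-k}]
	Suppose that at some boundary point $h$ has orthonormal eigenvectors
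	$e_0,\dots,e_k$ whose eigenvalues $\lambda_0,\dots,\lambda_k$ are all
	positive or all negative. Then \eqref{eq:gauss} gives
	\begin{equation*}
		\sum_{i=1}^k\sec_g(e_0,e_i)=k-\sum_{i=1}^k\lambda_0\lambda_i<k,
	\end{equation*}
	contrary to $\Ric_k\geq k$. Hence $\iota(h)\leq k$ everywhere, and
	Lemma~\ref{lem:potential} and Proposition~\ref{prop:linear-k} give
	$h=0$. For any unit vector $e_0\in TM$, averaging the inequality
	$\Ric_k\geq k$ over the $k$-element subsets of an orthonormal basis
	of $e_0^\perp$ gives $\Ric_g(e_0,e_0)\geq n-1$. Thus \eqref{eq:HW}
	holds, and $M$ is isometric to $\Sph^n_+$.
\end{proof}

We do not know whether the bound $n\geq3k+1$ is optimal when $k\geq2$.

\medskip
\noindent\textbf{Declaration of AI use.}
This note, including its proofs, was written by an AI system (Claude).

\begin{thebibliography}{GLZ26}
\small

\bibitem[Fer81]{F}
D.~Ferus, \emph{A remark on Codazzi tensors in constant curvature spaces},
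in: Global Differential Geometry and Global Analysis, Lecture Notes in
Math. 838, Springer, 1981.

\bibitem[GLZ26]{GLZ}
J.~Ge, M.~Lai and Y.~Zhu, \emph{Saddle Codazzi tensor on spheres and
hemisphere rigidity}, arXiv:2610.25035.

\bibitem[GM21]{GM}
J.~A. G\'alvez and P.~Mira, \emph{Linearity of homogeneous solutions to
degenerate elliptic equations in dimension three}, arXiv:2111.09232.

\bibitem[HL09]{HL}
F.~R. Harvey and H.~B. Lawson, Jr., \emph{Dirichlet duality and the
nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009),
396--443.

\bibitem[HNY03]{HNY}
Q.~Han, N.~Nadirashvili and Y.~Yuan, \emph{Linearity of homogeneous
order-one solutions to elliptic equations in dimension three}, Comm. Pure
Appl. Math. \textbf{56} (2003), 425--432.

\bibitem[HW09]{HW}
F.~Hang and X.~Wang, \emph{Rigidity theorems for compact manifolds with
boundary and positive Ricci curvature}, J. Geom. Anal. \textbf{19} (2009),
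628--642; arXiv:0911.0380.

\bibitem[Kor83]{K}
N.~J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic
boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983),
603--614.

\bibitem[MM01]{MM}
Y.~Martinez-Maure, \emph{Contre-exemple \`a une caract\'erisation
conjectur\'ee de la sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{332} (2001), 41--44.

\bibitem[Pan05]{Pan}
G.~Panina, \emph{New counterexamples to A.~D. Alexandrov's hypothesis},
Adv. Geom. \textbf{5} (2005), 301--317.

\end{thebibliography}

\end{document}
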